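\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ee}{{\rm e}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title{Central Limit Theorems for Biorthogonal Ensembles and Equilibria of the Toda Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Central Limit Theorem of Breuer and Duits for biorthogonal ensembles whose recurrence matrix has a Laurent right limit. Gaussian elimination expresses the second derivative of the cumulant generating function of a linear statistic through a few entries of a banded matrix that evolves by the Toda flow. Laurent matrices commute, so they are equilibria of this flow. The second derivative is therefore constant in the limit, and this is the theorem. The proof is algebraic and needs no estimates. With one added inequality, it also gives the limit theorem of Breuer and Duits for general right limits.
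\end{abstract}

\section{Introduction}

In many models of random matrix theory, a smooth function summed over the eigenvalues has Gaussian fluctuations of order one. Johansson \cite{Joh} proved this for one-cut unitary ensembles. Breuer and Duits \cite{BD} showed that it holds for a large class of biorthogonal ensembles, under a condition on recurrence coefficients alone. The purpose of this paper is to give a simpler proof of their theorem.

Let $\mu$ be a Borel measure on $\bbR$, and let $\{\psi_k\}_{k\geq0}$ and $\{\phi_k\}_{k\geq0}$ be functions such that the products $\psi_k\phi_l$ are integrable and $\int\psi_k\phi_l\dd\mu=\delta_{kl}$. The \emph{biorthogonal ensemble} of size $n$ \cite{Bor} is the probability measure on $\bbR^n$ proportional to
\begin{equation}\label{eq:ensemble}
\det\big(\psi_{k-1}(x_i)\big)_{i,k=1}^n\,\det\big(\phi_{k-1}(x_i)\big)_{i,k=1}^n\dd\mu(x_1)\cdots{\rm d}\mu(x_n).
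\end{equation}
We assume that it has a \emph{recurrence}: for some banded matrix $J$,
\begin{equation}\label{eq:recurrence}
x\psi_k(x)=\sum_{l\geq0}J_{kl}\psi_l(x),\qquad k\geq0.
\end{equation}
For orthogonal polynomial ensembles, $J$ is the Jacobi matrix of $\mu$. The objects of study are the \emph{linear statistics}
\[
X_f^{(n)}=f(x_1)+\dots+f(x_n).
\]
According to \cite{BD}, if $f$ is a polynomial and $J$ becomes constant along its diagonals near the entry $(n,n)$, then $X_f^{(n)}-\EE X_f^{(n)}$ is asymptotically normal.

We know of three earlier arguments. Each writes the $m$-th cumulant as an alternating sum over compositions of $m$, shows that this sum depends only on entries near $(n,n)$, and then establishes a cancellation for matrices with constant diagonals. Breuer and Duits \cite{BD} obtain the cancellation by comparison with a Toeplitz operator, using Ehrhardt's extension \cite{E} of the Helton--Howe--Pincus formula for operator determinants. Lambert \cite{Lam} counts lattice paths and applies Soshnikov's Main Combinatorial Lemma \cite{Sos}. Duits, Fahs and Kozhan \cite{DFK}, who also treat certain matrices that are not banded, retain the comparison step and replace Ehrhardt's formula by the Baker--Campbell--Hausdorff formula.

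Our proof uses neither the expansion, nor the comparison, nor any of these identities. Put $B=f(J)$, factor $\ee^{tB}=LU$ into triangular matrices, and let $B(t)=L^{-1}BL$. Differentiating gives
\begin{equation}\label{eq:idea}
B'(t)=[B(t),B(t)_-],\qquad
\frac{{\rm d}^2}{{\rm d}t^2}\log\EE\,\ee^{tX_f^{(n)}}=\sum_{k<n\leq l}B(t)_{kl}B(t)_{lk},
\end{equation}
where $A_-$ is the strictly lower triangular part of $A$. The matrix $B(t)$ stays within the band of $B$, so the sum involves only entries near $(n,n)$. A two-sided banded matrix with constant diagonals commutes with its own lower part, so it does not move under the first equation. In the limit the sum is therefore independent of $t$, and the law is Gaussian.

The ingredients of \eqref{eq:idea} are classical. The first equation is a Lax form of the Toda flow, and its solution by matrix factorization is due to Symes and others; see \cite{Sym,Wat,DLT}. For the relation between matrix integrals and the Toda lattice, see Adler and van Moerbeke \cite{AvM}. For unitary ensembles with $f(x)=x$ or $x^2$, the second equation appears in Bleher and Its \cite[Section 2]{BI}, where it is obtained from a telescoping sum, as it is here. Pastur \cite{Pas} studied limit laws by writing the left-hand side of the second equation as the variance in a perturbed ensemble, and then using asymptotics of the perturbed orthogonal polynomials. Our contribution is to pass \eqref{eq:idea} to right limits, one Taylor coefficient at a time, and to deduce the theorem from stationarity. This requires no asymptotic information on the perturbed ensemble. We have not found this argument in the literature.

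\section{Statement of results}

Statements 2.1--2.4 below carry the same numbers as their counterparts in \cite{BD}. The first is the main one.

\subsection{Biorthogonal ensembles with a recurrence}

A matrix $A$ has \emph{width} $d$ if $A_{kl}=0$ for $|k-l|>d$, and it is \emph{banded} if it has some finite width. One-sided matrices are indexed by $\{0,1,2,\dots\}$ and two-sided matrices by $\bbZ$. The measure $\mu=\mu_n$, the functions $\psi_k,\phi_k$ and the matrix $J=J^{(n)}$ may all depend on $n$, provided that the $J^{(n)}$ have a common width. We do not assume that $J^{(n)}$ is bounded or symmetric.

A sequence $A^{(n)}$ of one-sided matrices has the \emph{right limit} $A^R$ along $n_j\to\infty$ if
\[
\lim_{j\to\infty}A^{(n_j)}_{n_j+k,\,n_j+l}=A^R_{kl},\qquad k,l\in\bbZ.
\]
The \emph{Laurent matrix} whose symbol is the Laurent polynomial $c(w)=\sum_kc_kw^k$ is the two-sided matrix $\Lambda(c)=(c_{k-l})_{k,l\in\bbZ}$. Multiplying out gives $\Lambda(c)\Lambda(\tilde c)=\Lambda(c\tilde c)$. In particular, Laurent matrices commute.

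\begin{theorem}\label{th:clt}
Let $P$ and $Q$ be real polynomials. Suppose that $Q(J^{(n)})$ has the right limit $\Lambda(s_Q)$ along $\{n_j\}$, for a Laurent polynomial $s_Q$. Then
\[
X_{P\circ Q}^{(n_j)}-\EE X_{P\circ Q}^{(n_j)}\to N\Big(0,\sum_{k\geq1}k\,c_kc_{-k}\Big)
\]
in distribution and in moments, where
\begin{equation}\label{eq:coef}
c_k=\frac1{2\pi{\rm i}}\oint_{|w|=1}P(s_Q(w))\,\frac{{\rm d}w}{w^{k+1}}.
\end{equation}
\end{theorem}

As usual, $N(0,0)$ is the point mass at $0$. The choice $Q(x)=x$ gives the following.

\begin{corollary}
If $J^{(n)}$ has the right limit $\Lambda(s)$ along $\{n_j\}$, then for every real polynomial $P$ we have $X_P^{(n_j)}-\EE X_P^{(n_j)}\to N(0,\sum_{k\geq1}kc_kc_{-k})$, where $P(s(w))=\sum_kc_kw^k$.
\end{corollary}

In the symmetric case, $P$ need not be a polynomial.

\begin{theorem}\label{th:smooth}
Let $\phi_k=\psi_k$ be real, and put $K_n(x,y)=\sum_{k<n}\psi_k(x)\psi_k(y)$. Suppose that for some compact $E\subset\bbR$,
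\begin{equation}\label{eq:tail}
\lim_{n\to\infty}\int_{\bbR\setminus E}x^{2m}K_n(x,x)\dd\mu_n(x)=0,\qquad m\geq1.
\end{equation}
Then the convergence in distribution in Theorem~\ref{th:clt} holds for every real $P\in C^1(\bbR)$ of at most polynomial growth.
\end{theorem}

\begin{remark}
In \cite{BD} the integrals in \eqref{eq:tail} are required to be $o(1/n)$. We include Theorem~\ref{th:smooth} for completeness. It is derived from Theorem~\ref{th:clt} by polynomial approximation, as in \cite{BD}, and we claim no new idea for that step.
\end{remark}

We turn to general right limits. For a banded two-sided matrix $R$, let $R(t)=\sum_{m\geq0}R_mt^m$ be the formal solution of $R'(t)=[R(t),R(t)_-]$ with $R(0)=R$. Explicitly,
\begin{equation}\label{eq:taylor}
R_0=R,\qquad (m+1)R_{m+1}=\sum_{i=0}^m\big[R_i,(R_{m-i})_-\big].
\end{equation}
Define the formal power series $F_R$ by
\begin{equation}\label{eq:FR}
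F_R''(t)=\sum_{k<0\leq l}R(t)_{kl}R(t)_{lk},\qquad F_R(0)=F_R'(0)=0.
\end{equation}
We write $J^R_M=(J^R_{kl})_{k,l=-M}^M$, and $P_-$ for the projection onto the coordinates $-M,\dots,-1$.

\begin{theorem}\label{th:general}
Suppose that the entries of $J^{(n)}$ are bounded uniformly in $n$, and that $J^{(n)}$ has the right limit $J^R$ along $\{n_j\}$. Let $f$ be a polynomial and $R=f(J^R)$. Then $F_R$ converges near the origin, and uniformly for $z$ near the origin,
\begin{multline}\label{eq:general}
\lim_{j\to\infty}\EE\exp z\big(X_f^{(n_j)}-\EE X_f^{(n_j)}\big)=\exp F_R(z)\\
=\lim_{M\to\infty}\ee^{-z\Tr P_-f(J^R_M)P_-}\det\big(I+P_-(\ee^{zf(J^R_M)}-I)P_-\big).
\end{multline}
\end{theorem}

\begin{remark}
For a fixed bounded $J$, the equality of the two limits is \cite[Theorem 2.4]{BD}. There $J^R_M$ is extended by zeros to $\ell_2(\bbZ)$. This gives the same expression when $f(0)=0$, and adding a constant to $f$ changes no term of \eqref{eq:general}. For varying $J^{(n)}$, Lambert \cite{Lam} expressed the limit as a sum over lattice paths.
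\end{remark}

\subsection{Overview of the rest of the paper}

Section~\ref{sec:prel} recalls elementary facts on right limits and cumulants. Section~\ref{sec:toda} derives \eqref{eq:idea} and passes it to the limit. The theorems are proved in Section~\ref{sec:proofs}, and Section~\ref{sec:examples} contains two examples. The proof of Theorem~\ref{th:clt} consists of Section~\ref{sec:prel}, Lemmas~\ref{lem:lax} and~\ref{lem:limit}, and the first proof in Section~\ref{sec:proofs}. The only result it quotes is the method of moments.

\section{Preliminaries}\label{sec:prel}

\subsection{Right limits}\label{sec:right}

For sequences of matrices with a common width, taking right limits commutes with linear combinations, with products and with the map $A\mapsto A_-$. Only products need comment. If $A$ has width $d$, then for large $n$,
\[
(AC)_{n+k,n+l}=\sum_{|i-k|\leq d}A_{n+k,n+i}\,C_{n+i,n+l},
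\]
and the number of terms does not depend on $n$.

\subsection{Cumulants}

All series in $t$ are formal, so no question of convergence arises. For a random variable $X$ with finite moments, $\EE\,\ee^{tX}$ means $\sum_m\EE[X^m]t^m/m!$, and the cumulants are defined by
\[
\log\EE\,\ee^{tX}=\sum_{m\geq1}\kappa_m(X)\frac{t^m}{m!}.
\]
The moments of $X-\EE X$ are universal polynomials in $\kappa_2,\kappa_3,\dots$. Hence, if real random variables satisfy $\kappa_2\to\sigma^2$ and $\kappa_m\to0$ for all $m\geq3$, their centered moments tend to those of $N(0,\sigma^2)$. By the method of moments \cite[Example 30.1 and Theorem 30.2]{Bil}, the centered variables then converge to $N(0,\sigma^2)$ in distribution.

For a one-sided matrix $A$, write $A^{[n]}=(A_{kl})_{k,l=0}^{n-1}$. For banded $B$, set
\[
F_n(B;t)=\log\det\big(\ee^{tB}\big)^{[n]}-t\Tr B^{[n]}.
\]
This series has no constant or linear term. The next lemma is Andr\'eief's identity.

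\begin{lemma}\label{lem:andreief}
For every polynomial $f$, the variable $X_f^{(n)}$ has finite moments, and
\[
\sum_{m\geq2}\kappa_m\big(X_f^{(n)}\big)\frac{t^m}{m!}=F_n\big(f(J^{(n)});t\big).
\]
\end{lemma}

\begin{proof}
Let $B=f(J^{(n)})$. By \eqref{eq:recurrence}, $f^m\psi_k$ is the finite sum $\sum_i(B^m)_{ki}\psi_i$. So $f^m\psi_k\phi_l$ is integrable, with integral $(B^m)_{kl}$. Expand both determinants in \eqref{eq:ensemble} as sums over permutations of $\{0,\dots,n-1\}$. The integral of $\prod_i\ee^{tf(x_i)}$ against \eqref{eq:ensemble} is then, coefficient by coefficient,
\[
\sum_{\pi,\rho}\sgn(\pi)\sgn(\rho)\prod_{i=0}^{n-1}\big(\ee^{tB}\big)_{\pi(i)\rho(i)}=n!\,\det\big(\ee^{tB}\big)^{[n]}.
\]
Setting $t=0$ shows that the normalizing constant is $n!$. Now take logarithms and drop the linear term.
\end{proof}

\section{The Toda flow for banded matrices}\label{sec:toda}

\subsection{The Lax equation}

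We work with formal power series whose coefficients are banded one-sided matrices; the width may vary from one coefficient to the next. These series form an associative ring in which the product rule holds. A series with constant term $I$ is inverted by the geometric series, and this preserves triangularity.

\begin{lemma}\label{lem:lax}
Let $B$ be a one-sided matrix of width $d$. There is a series $B(t)=\sum_{m\geq0}B_mt^m$, with $B_0=B$ and every $B_m$ of width $d$, such that
\begin{align}
B'(t)&=[B(t),B(t)_-],\label{eq:lax}\\
F_n''(B;t)&=\sum_{k<n\leq l}B(t)_{kl}B(t)_{lk},\qquad n\geq1.\label{eq:second}
\end{align}
\end{lemma}

\begin{proof}
Factor $\ee^{tB}=LU$, where $L=I+\sum_{m\geq1}L_mt^m$ and $U=I+\sum_{m\geq1}U_mt^m$, with $L_m$ strictly lower triangular and $U_m$ upper triangular. This is possible because the equations
\[
L_m+U_m=\frac{B^m}{m!}-\sum_{0<i<m}L_iU_{m-i}
\]
determine banded $L_m$ and $U_m$ recursively. Since $B$ commutes with $LU$, we may define
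\[
B(t)=L^{-1}BL=UBU^{-1}.
\]
Multiplication by lower triangular matrices creates no new upper diagonals, so the first expression gives $B(t)_{kl}=0$ for $l-k>d$. In the same way, the second gives $B(t)_{kl}=0$ for $k-l>d$.

Differentiating the factorization gives $L'U+LU'=BLU$, that is,
\[
L^{-1}L'+U'U^{-1}=B(t).
\]
The first term is strictly lower triangular and the second is upper triangular. Hence
\[
L^{-1}L'=B(t)_-,\qquad (\log U_{kk})'=B(t)_{kk}.
\]
The first of these identities proves \eqref{eq:lax}, because $(L^{-1}BL)'=[L^{-1}BL,L^{-1}L']$.

By triangularity, $(\ee^{tB})^{[n]}=L^{[n]}U^{[n]}$, which has determinant $\prod_{k<n}U_{kk}$. The second identity and \eqref{eq:lax} therefore give
\[
F_n''(B;t)=\sum_{k<n}B'(t)_{kk}
=\sum_{k<n}\Big(\sum_{l>k}B(t)_{kl}B(t)_{lk}-\sum_{l<k}B(t)_{kl}B(t)_{lk}\Big).
\]
The terms with both indices below $n$ cancel in pairs, which leaves \eqref{eq:second}.
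\end{proof}

\subsection{Passage to the right limit}

\begin{lemma}\label{lem:limit}
Let $B^{(n)}$ have width $d$ and right limit $R$ along $\{n_j\}$. Then $F_{n_j}(B^{(n_j)};t)\to F_R(t)$, coefficient by coefficient.
\end{lemma}

\begin{proof}
By \eqref{eq:lax}, the coefficients $B^{(n)}_m$ obey the recursion \eqref{eq:taylor}, and they all have width $d$. By Section~\ref{sec:right} and induction on $m$, the right limit of $B^{(n)}_m$ is $R_m$. The sum \eqref{eq:second} involves only indices within distance $d$ of $n$. So each of its coefficients tends to the corresponding coefficient of \eqref{eq:FR}.
\end{proof}

\subsection{The case of bounded entries}

This subsection is not needed for Theorem~\ref{th:clt}. Write $|A|=\sup_{k,l}|A_{kl}|$.

\begin{lemma}\label{lem:bounded}
In Lemma~\ref{lem:limit}, suppose also that $d\geq1$ and $|B^{(n)}|\leq\beta$ for all $n$, where $\beta>0$. Then the series $F_n(B^{(n)};z)$ and $F_R(z)$ converge for $|z|<1/(2d\beta)$, and $F_{n_j}(B^{(n_j)};z)\to F_R(z)$ locally uniformly on this disk.
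\end{lemma}

\begin{proof}
If $C$ has width $d$, then $C_-$ has at most $d$ nonzero entries in each row and column, so $|[A,C_-]|\leq2d\,|A|\,|C|$. By \eqref{eq:taylor} and induction,
\[
\big|B^{(n)}_m\big|\leq\beta(2d\beta)^m.
\]
The sum \eqref{eq:second} has at most $d^2$ nonzero terms. Its coefficient of $t^m$ is thus at most $(m+1)d^2\beta^2(2d\beta)^m$ in absolute value, for every $n$. Now use Lemma~\ref{lem:limit} and dominated convergence.
\end{proof}

\section{Proof of Theorems \ref{th:clt}, \ref{th:smooth} and \ref{th:general}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{th:clt}]
By Section~\ref{sec:right}, the matrices $P(Q(J^{(n)}))$ have the right limit $R=\Lambda(c)$, where $c=P\circ s_Q$ has the coefficients \eqref{eq:coef}. The matrix $R_-$ is again a Laurent matrix, so $[R,R_-]=0$. By \eqref{eq:taylor}, $R_m=0$ for all $m\geq1$. Hence $R(t)=R$, and
\[
F_R''(t)=\sum_{k<0\leq l}c_{k-l}\,c_{l-k}=\sum_{k\geq1}k\,c_kc_{-k}
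\]
is constant. By Lemmas~\ref{lem:andreief} and~\ref{lem:limit}, the variance of $X^{(n_j)}_{P\circ Q}$ tends to this constant, and all higher cumulants tend to zero. The method of moments completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:general}]
We apply Lemma~\ref{lem:bounded} to two sequences. Both have a common width, uniformly bounded entries and the right limit $R=f(J^R)$.

The first sequence is $B^{(n)}=f(J^{(n)})$. Let $Y=X_f^{(n)}-\EE X_f^{(n)}$. By Lemmas~\ref{lem:andreief} and~\ref{lem:bounded}, the series $\sum_m\EE[Y^m]z^m/m!$ converges to $\exp F_n(B^{(n)};z)$ on a disk that does not depend on $n$. If $f$ is real, then $\EE\,\ee^{|zY|}\leq2\,\EE\cosh(|z|Y)<\infty$ on that disk, so the series equals $\EE\,\ee^{zY}$. For complex $f$, apply this bound to the real and imaginary parts, use the Cauchy--Schwarz inequality, and shrink the disk. The first equality in \eqref{eq:general} now follows from Lemma~\ref{lem:bounded}.

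For the second sequence, relabel the rows and columns of $f(J^R_M)$ as $0,\dots,2M$, and extend by zeros to a one-sided matrix $C^{(M)}$. For fixed $k,l$ and large $M$ we have $C^{(M)}_{M+k,M+l}=R_{kl}$, so $C^{(M)}$ has the right limit $R$ as $M\to\infty$. The expression under the last limit in \eqref{eq:general} is entire in $z$, and its Taylor series is $\exp F_M(C^{(M)};z)$. Lemma~\ref{lem:bounded} gives the second equality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:smooth}]
Let $g$ be real, continuous and of at most polynomial growth. The computation in Lemma~\ref{lem:andreief}, taken to order $t^2$, gives the standard formulas
\begin{equation}\label{eq:var}
\begin{split}
\Var X_g^{(n)}&=\int g(x)^2K_n(x,x)\dd\mu_n(x)-\sum_{k,l<n}\Big(\int g\psi_k\psi_l\dd\mu_n\Big)^2\\
&=\frac12\iint\big(g(x)-g(y)\big)^2K_n(x,y)^2\dd\mu_n(x)\dd\mu_n(y).
\end{split}
\end{equation}
Since $Q(J^{(n)})$ is real and symmetric, $s_Q$ is real on the unit circle. Choose a compact interval $I$ that contains $Q(E\cup[-1,1])$ and the values of $s_Q$ on the circle. Given $\varepsilon>0$, choose a real polynomial $p$ with $|P'-p'|\leq\varepsilon$ on $I$. Write $P-p=g+h$, where $g$ equals $P-p$ on $I$ and is extended continuously by a constant on each side.

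The function $g$ is $\varepsilon$-Lipschitz. By the second line of \eqref{eq:var}, $\Var X^{(n)}_{g\circ Q}\leq\varepsilon^2\Var X^{(n)}_Q$, and $\Var X_Q^{(n_j)}$ converges by Theorem~\ref{th:clt}. The function $(h\circ Q)^2$ vanishes on $E\cup[-1,1]$ and is bounded by a multiple of some $x^{2m}$ elsewhere. By the first line of \eqref{eq:var} and by \eqref{eq:tail}, $\Var X^{(n)}_{h\circ Q}\to0$. Therefore
\[
\limsup_{j\to\infty}\Var X^{(n_j)}_{(P-p)\circ Q}\leq C\varepsilon^2,
\]
with $C$ independent of $\varepsilon$.

For real $u\in C^1(\bbR)$, let $\sigma(u)^2=\sum_{k\geq1}k|\hat u_k|^2$, where $\hat u_k$ are the Fourier coefficients of $u(s_Q(\ee^{{\rm i}\theta}))$. Then $\sigma$ is a seminorm, and $\sigma(P)^2$ is the claimed variance. Since $k\leq k^2$, Parseval's identity gives
\[
|\sigma(P)-\sigma(p)|\leq\sigma(P-p)\leq\varepsilon\max_{|w|=1}|s_Q'(w)|.
\]
Finally, centered real variables satisfy $|\EE\,\ee^{{\rm i}\xi Y}-\EE\,\ee^{{\rm i}\xi Z}|\leq|\xi|\Var(Y-Z)^{1/2}$ for $\xi\in\bbR$. Apply Theorem~\ref{th:clt} to $p$ and let $\varepsilon\to0$. The characteristic function of $X^{(n_j)}_{P\circ Q}-\EE X^{(n_j)}_{P\circ Q}$ then tends to $\exp(-\xi^2\sigma(P)^2/2)$, as required.
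\end{proof}

\section{Examples}\label{sec:examples}

Let $\mu$ be a fixed measure with compact infinite support, and let $\psi_k=\phi_k=p_k$ be its orthonormal polynomials, so that
\[
xp_k=a_{k+1}p_{k+1}+b_{k+1}p_k+a_kp_{k-1},\qquad a_0=0.
\]
Take $f(x)=x$, and write $S_n=x_1+\dots+x_n$. In the variables $u_k(t)=J(t)_{k-1,k}J(t)_{k,k-1}$ and $b_k(t)=J(t)_{k-1,k-1}$, with $u_0=0$, equation \eqref{eq:lax} yields the Toda lattice
\[
u_k'=u_k(b_{k+1}-b_k),\qquad b_k'=u_k-u_{k-1}.
\]
Equation \eqref{eq:second} reads $F_n''=u_n$; compare \cite[Section 2]{BI}. In particular,
\begin{equation}\label{eq:low}
\kappa_2(S_n)=a_n^2,\qquad\kappa_3(S_n)=a_n^2(b_{n+1}-b_n).
\end{equation}

\begin{example}
Let $a>0$. Then $S_n-\EE S_n\to N(0,a^2)$ in distribution if and only if $a_n\to a$ and $b_{n+1}-b_n\to0$.

Indeed, by the proof of Lemma~\ref{lem:bounded}, each centered moment of $S_n$ is bounded in $n$. Convergence in distribution thus implies convergence of the cumulants, and \eqref{eq:low} gives the two conditions. Conversely, under these conditions every subsequence has a further subsequence along which $J$ has a right limit $\Lambda(aw+b+a/w)$, for some $b$. Theorem~\ref{th:clt} applies, and the variance $a^2$ does not depend on $b$.
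\end{example}

\begin{example}
As in \cite[Section 6.1]{BD}, let $a_n=1$ for $n\geq1$, and let $b_n$ equal $\tilde b\neq0$ at the points $n=N_j$ and $0$ elsewhere, where $N_{j+1}-N_j\to\infty$. By Theorem~\ref{th:general}, the moment generating functions of $S_{N_j}-\EE S_{N_j}$ converge near the origin. By \eqref{eq:low}, the third cumulant of the limit is $-\tilde b$, so the limit is not Gaussian, even though $a_{N_j}$ and $b_{N_j}$ are constant. Along a subsequence, it is therefore essential to require convergence of the coefficients at all the shifted indices $n_j+k$.
\end{example}

\end{document}
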